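\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\pst}{{\rm PStab}}
\newcommand{\bt}{\beta_1^{(2)}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
Minasyan and Osin showed that a group is virtually cyclic or acylindrically hyperbolic if it acts minimally on a simplicial tree, fixes no end, and some segment has finite stabilizer. We extend this criterion to arbitrary real trees. We also show that an action of a finite index subgroup is enough, provided that it is linked to its conjugate actions. Linking is automatic for many splittings, for instance for splittings of finitely generated groups over amenable subgroups. As an application, every finitely presented residually finite group with positive first $\ell^2$-Betti number is acylindrically hyperbolic.
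\end{abstract}

\title[Groups acting virtually on real trees]{Acylindrical hyperbolicity of groups acting virtually on real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osi16}. One of the main tools for recognizing such groups is the following theorem of Minasyan and Osin \cite[Theorem 2.1]{MO}. If $G$ acts minimally on a simplicial tree, fixes no end, and the common stabilizer of some two vertices is finite, then $G$ is virtually cyclic or acylindrically hyperbolic. This paper concerns two limitations of the criterion.

\begin{itemize}
\item \emph{The tree has to be simplicial.} The proof relies on the fact that an element whose axis contains a segment with finite stabilizer is a WPD element. This fails for $\R$-trees \cite[Remark 4.4]{MO}. The generalizations by Genevois \cite{Gen} and by Chatterji and Martin \cite{CM} deal with $CAT(0)$ cube complexes, where orbits are again discrete. The structure theory of actions on $\R$-trees requires finite generation and some form of stability, see \cite{Gui08}.

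\medskip

\item \emph{The whole group has to act.} Whether acylindrical hyperbolicity passes to finite index overgroups is an open question \cite[Question 2]{Err}. The answer is positive if the subgroup is normal and has a largest acylindrical action \cite[Lemma 6]{Err}. Hughes and Mart\'inez-Pedroza \cite{HM} gave other sufficient conditions, in terms of quasi-isometries of pairs. Because of this question, several results of \cite{MO} and \cite{Osi15} had to be weakened in the erratum \cite{Err}.
\end{itemize}

We remove the first limitation entirely, with no finiteness or stability assumption. We remove the second one under a dynamical condition, and we show that for splittings of finitely generated groups this condition can fail only in a very restricted situation. This is enough to recover, and strengthen, the main theorem of \cite{Osi15} in the form in which it was originally stated. We do not settle the finite index question in general.

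\section{Main results}

\subsection{Real trees and virtual actions}
All actions are isometric and all hyperbolic spaces are geodesic. An action on an $\R$-tree is \emph{minimal} if there is no proper non-empty invariant subtree. For an action of a group $H$ on a hyperbolic space $S$, we write $\overline S=S\cup\partial S$ and denote the limit set by $\Lambda(S)\subseteq\partial S$. The action is of \emph{general type} if $H$ contains two hyperbolic elements with no common limit point.

\begin{df}
Two actions of general type of $H$ on hyperbolic spaces $S_1,S_2$ are \emph{linked} if the closure of a diagonal orbit $H(s_1,s_2)$ in $\overline S_1\times\overline S_2$ misses at least one point of $\Lambda(S_1)\times\Lambda(S_2)$.
\end{df}

The choice of $s_i\in S_i$ is irrelevant. For minimal actions on simplicial trees the condition says that, for some half-trees $U_1$ and $U_2$, no $h\in H$ satisfies both $hs_1\in U_1$ and $hs_2\in U_2$. In the language of \cite{Gui05}, the core of the two trees is not their whole product.

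If $H\lhd G$ and $t\in G$, the \emph{twist} $S^t$ is the space $S$ on which $h\in H$ acts as $tht^{-1}$. Equivariantly quasi-isometric actions are linked. In particular, $S$ is linked to $S^t$ for all $t\in H$.

\begin{thm}\label{main}
Let $H$ be a normal subgroup of finite index in a group $G$. Assume that $H$ acts minimally on an $\R$-tree $\T$ with no fixed point in $\partial\T$, and that the pointwise stabilizer $\pst_H\{u,v\}$ is finite for some $u,v\in\T$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is acylindrically hyperbolic.
\item[(b)] $\T$ is a point or a line, and $H$ maps to ${\rm Isom}(\R)$ with finite kernel.
\item[(c)] The action is of general type, and $\T$ is not linked to $\T^t$ for some $t\in G\setminus H$.
\end{enumerate}
\end{thm}

If $G=H$, case (c) does not occur. If $\T$ is simplicial, then $G$ is virtually cyclic in case (b). When both assumptions hold we recover \cite[Theorem 2.1]{MO}. The case $G=H$ already applies to groups which do not split at all.

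\begin{cor}\label{cor:real}
\begin{enumerate}
\item[(a)] A group acting freely on an $\R$-tree is abelian or acylindrically hyperbolic.
\item[(b)] Let $G$ be a finitely generated group with property {\rm (FA)} which acts on an $\R$-tree with finite arc stabilizers and no global fixed point. Then $G$ is acylindrically hyperbolic.
\end{enumerate}
\end{cor}

For finitely generated groups, (a) follows from the Rips theorem. Groups as in (b) were constructed by Minasyan \cite{Min}, and their actions are unstable.

\subsection{Virtual splittings}
The next theorem gives algebraic conditions which rule out case (c). Actions on simplicial trees are assumed to have no inversions.

\begin{thm}\label{split}
In the setting of Theorem \ref{main}, assume that $G$ is finitely generated and $\T$ is simplicial. Suppose that the stabilizer $C\leqslant H$ of some edge satisfies one of the following conditions.
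\begin{enumerate}
\item[(a)] $C$ is not acylindrically hyperbolic.
\item[(b)] $C$ is finitely generated, and $C\backslash H/t^{-1}Ct$ is infinite for every $t\in G\setminus H$.
\item[(c)] $C$ is finitely generated, and the first $\ell^2$-Betti number $\bt(G)$ is positive.
\end{enumerate}
Then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{thm}

Thus Corollaries 2.2 and 2.3 of \cite{MO} have the following virtual version.

\begin{cor}\label{cor:amalg}
Let $G$ be finitely generated. Suppose that a finite index subgroup $G_0\leqslant G$ is a non-trivial amalgamated product or a non-ascending HNN-extension over a subgroup $C$, and that $C\cap gCg^{-1}$ is finite for some $g\in G_0$. If $C$ is not virtually acylindrically hyperbolic (for example, if $C$ has no non-abelian free subgroups), then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{cor}

Osin \cite{Osi15} proved that a finitely presented group with $\bt>0$ is acylindrically hyperbolic if it maps onto $\Z$. The published version of that paper claimed the same for groups which virtually map onto $\Z$, and hence for residually finite groups. These claims were withdrawn in \cite[Section 1.5]{Err}. They follow from the next result.

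\begin{cor}\label{cor:betti}
Let $G$ be a finitely presented group with $\bt(G)>0$. If some finite index subgroup of $G$ does not have property {\rm (FA)}, then $G$ is acylindrically hyperbolic. This applies, in particular, if $G$ virtually maps onto $\Z$ or is residually finite.
\end{cor}

\subsection{Finite extensions}
The passage from $H$ to $G$ is not specific to trees.

\begin{thm}\label{ext}
Let $H$ be a normal subgroup of finite index in $G$. If $H$ has a non-elementary acylindrical action on a hyperbolic space $S$ which is linked to $S^t$ for all $t\in G$, then $G$ is acylindrically hyperbolic.
\end{thm}

This contains \cite[Lemma 6]{Err}, because a largest acylindrical action is equivariantly quasi-isometric to its twists. Theorem \ref{ext} requires no comparison between the metrics of $S$ and $S^t$.

\section{Preliminaries}

\subsection{Actions on hyperbolic spaces}
Let $H$ act on a hyperbolic space $(S,\d)$ with a base point $s$. For $A\subseteq S$, let $\pst^\e_H(A)$ be the set of elements of $H$ that move no point of $A$ by more than $\e$. A hyperbolic element $f$ is \emph{WPD} if for each $\e>0$ the set $\pst_H^\e\{s,f^ms\}$ is finite for some $m$.

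\begin{thm}[{\cite[Theorem 1.2]{Osi16}}]\label{osin}
A group which is not virtually cyclic, and which acts on a hyperbolic space with a hyperbolic WPD element, is acylindrically hyperbolic.
\end{thm}

An action that is not of general type has bounded orbits, or fixes a point of $\partial S$, or preserves the pair of limit points $f^{\pm\infty}$ of a hyperbolic element $f$. We also use the following standard facts, none of which requires $S$ to be proper. See \cite[Section 8]{Gro} and \cite{DSU} for background.

\begin{enumerate}
\item[(H1)] If $f$ is hyperbolic and $U^\pm\subseteq\overline S$ are neighborhoods of $f^{\pm\infty}$, then $f^m(\overline S\setminus U^-)\subseteq U^+$ for all large $m$.
\item[(H2)] For an action of general type, $\Lambda(S)$ has no isolated points, and the pairs $(f^{-\infty},f^{+\infty})$, with $f\in H$ hyperbolic, are dense in $\Lambda(S)\times\Lambda(S)$.
\item[(H3)] Let $U^\pm$ be neighborhoods of distinct points $\xi^\pm\in\partial S$. Then $\xi^\pm$ have open neighborhoods $V^\pm\subseteq U^\pm$ such that every $f\in H$ with $f^{\pm1}s\in V^\pm$ is hyperbolic and satisfies $f^{\pm\infty}\in U^\pm$.
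\end{enumerate}
To see (H3), note that as $V^\pm$ shrink, the Gromov product $(f^{-1}s\,|\,fs)_s$ stays bounded while $\d(s,fs)\to\infty$. Hence the broken geodesic through the points $f^ms$ is a quasi-geodesic with uniform constants, and $(f^{\pm1}s\,|\,f^{\pm\infty})_s\to\infty$.

We call an open set $U\subseteq\overline S$ \emph{essential} if it meets $\Lambda(S)$, and we write
$$\wh U=\{h\in H\mid hs\in U\}.$$
By (H1) and (H2), for an action of general type and any essential sets $U,V$,
\begin{equation}\label{prox}
\text{there is } h\in H \text{ such that } h(\overline S\setminus U)\subseteq V.
\end{equation}

By a \emph{quasi-axis} of a hyperbolic element $f$ we mean a set $A\subseteq S$ at finite Hausdorff distance from $\langle f\rangle s$, in which bounded subsets are finite. Quasi-axes are quasi-convex, which gives the following.
\begin{enumerate}
\item[(H4)] A point of $A$ nearest to $z\in S$ is unique up to a bounded error. It moves a bounded distance if $z$ or $A$ is moved a bounded distance. If it tends to $f^{\pm\infty}$, then so does $z$.
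\end{enumerate}

\subsection{Projection axioms}
Let $\mathbb Y$ be a family of metric spaces with non-empty subsets $\pi_Y(Z)\subseteq Y$ given for all $Y\ne Z$. Set $\d_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$. The \emph{projection axioms} of \cite{BBF} require a constant $\theta$ such that:
\begin{enumerate}
\item[(P0)] $\diam\pi_Y(Z)\le\theta$ for all $Y\neq Z$;
\item[(P1)] for distinct $X,Y,Z$, at most one of $\d_X(Y,Z)$, $\d_Y(X,Z)$, $\d_Z(X,Y)$ exceeds $\theta$;
\item[(P2)] for all $X,Z$, only finitely many $Y$ satisfy $\d_Y(X,Z)>\theta$.
\end{enumerate}
The axioms persist, with a larger $\theta$, if the spaces are changed by uniform quasi-isometries or the projections are changed by a uniformly bounded amount.

\begin{thm}[{\cite[Proposition 6]{BF}, \cite[Section 2]{BBF}, \cite[Sections 4.5 and 6.1]{DGO}}]\label{axes}
Let $A_1,\dots,A_n$ be quasi-axes of hyperbolic WPD elements $f_1,\dots,f_n\in H$. Then the stabilizer of each pair $\{f_i^{\pm\infty}\}$ in $H$ is virtually cyclic. Any family of $H$-translates of $A_1,\dots,A_n$, no two of which have the same pair of limit points, satisfies the projection axioms for the nearest point projections.
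\end{thm}

\begin{thm}[{\cite[Theorems A and B]{BBF}}]\label{bbf}
Let $\mathbb Y$ be a family of copies of a graph quasi-isometric to $\R$, satisfying the projection axioms. Suppose that a group $G$ permutes these graphs by isometries and preserves the projections. Then $G$ acts on a hyperbolic space $\mathcal C$ which contains disjoint, isometrically embedded copies of the members of $\mathbb Y$, compatibly with the action of $G$. For $Y\ne Z$, the nearest point projection of $Z$ to $Y$ in $\mathcal C$ has uniformly bounded diameter.
\end{thm}

\subsection{The first $\ell^2$-Betti number}
We refer to \cite{Luc} for the definition. The number $\bt$ is at most the number of generators, and it is multiplied by the index when passing to a finite index subgroup. We need two deeper results. The first is Gaboriau's inequality between $\bt$ and cost, stated in terms of random graphs.

\begin{thm}[\cite{Gab}]\label{gab}
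Let $H$ be an infinite countable group. If $\Delta$ is an almost surely connected random graph with vertex set $H$ and $H$-invariant law, then $\bt(H)\le\frac12\,\mathbb E\deg_\Delta(1)-1$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.12]{PT}}]\label{pt}
Let $H$ be countable with $\bt(H)>0$, and let $C\leqslant H$ be finitely generated and of infinite index. Then $C\cap hCh^{-1}$ is finite for some $h\in H$.
\end{thm}

\section{Groups acting on real trees}\label{sec:real}

In this section $H$ acts minimally on an $\R$-tree $\T$ which is neither a point nor a line, and $H$ fixes no point of $\partial\T$.

\begin{lemma}\label{gentype}
The action is of general type, and every segment of $\T$ lies on the axis of a hyperbolic element.
\end{lemma}

\begin{proof}
If the orbits were bounded, $H$ would fix a point of the metric completion of $\T$. Every ball about this point meets $\T$ in an invariant subtree, so $\T$ would be a point. An invariant pair of points of $\partial\T$ would span an invariant line. Hence the action is of general type.

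Let $\T'$ be the union of all lines with both ends in $\Lambda(\T)$, and let $x\ne y$ be points of $\T'$. Of the two rays into which $x$ divides such a line, at least one meets $[x,y]$ only in $x$. The same holds at $y$, so $[x,y]$ extends to a line with both ends in $\Lambda(\T)$. Thus $\T'$ is an invariant subtree, and $\T'=\T$. Approximating the ends of this line by means of (H2), we obtain an axis containing $[x,y]$.
\end{proof}

\begin{lemma}\label{shift}
Let $J=[x,y]$ be a segment of length $\ell>2\e$, identified with $[0,\ell]$. For every $a\in\pst_H^\e\{x,y\}$ there is $\sigma(a)\in[-\e,\e]$ such that $az=z+\sigma(a)$ for all $z\in[\e,\ell-\e]$.
\end{lemma}

\begin{proof}
Let $x',y'$ be the points of $J$ nearest to $ax,ay$. Then $\d(x,x')+\d(x',ax)\le\e$, and similarly for $y$. Hence $x'<y'$ and $aJ=[ax,x']\cup[x',y']\cup[y',ay]$. The first and last pieces have length at most $\e$, so the claim holds with $\sigma(a)=\d(x,x')-\d(x',ax)$.
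\end{proof}

Call a segment $J$ \emph{rigid} if $\pst_H^\delta(J)$ is finite for some $\delta>0$. The next lemma is the analogue of \cite[Corollary 4.3]{MO}.

\begin{lemma}\label{wpd}
A hyperbolic element whose axis contains a rigid segment is WPD.
\end{lemma}

\begin{proof}
Let $J$ be a segment of the axis of $f$ with $\pst^\delta_H(J)$ finite, and let $s\in J$. Given $\e>0$, choose $m$ so that $[f^{-m}s,f^ms]$ extends more than $\e$ beyond both ends of $J$. Apply Lemma \ref{shift} to this segment and to $P=\pst_H^\e\{f^{-m}s,f^ms\}$. If $a,b\in P$ and $|\sigma(a)-\sigma(b)|\le\delta$, then $a^{-1}b\in\pst_H^\delta(J)$. Since finitely many intervals of length $\delta$ cover $[-\e,\e]$, the set $P$ is finite. So is its conjugate $\pst^\e_H\{s,f^{2m}s\}$.
\end{proof}

A segment with finite stabilizer need not be rigid, because it may be translated along itself by arbitrarily small amounts. We show that this cannot happen on both branches of a fork. The starting point is the classical observation that the commutator of two small translations fixes a long subsegment (compare \cite{Pau}).

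\begin{prop}\label{rigid}
If $K=\pst_H\{u,v\}$ is finite for some $u,v\in\T$, then $\T$ contains a rigid segment.
\end{prop}

\begin{proof}
Let $L$ be an axis containing $[u,v]$, and let $I$ be the closed $5$-neighborhood of $[u,v]$ in $L$. Since $\Lambda(\T)$ has no isolated points, there is a line $L'\neq L$ which contains $I$ and shares exactly one end with $L$. Let $w$ be the point at which $L$ and $L'$ separate. Choose segments $J\subseteq L$ and $J'\subseteq L'$ which contain $I$ and continue for distance $5$ past $w$. Orient them so that they agree on $I$.

We claim that one of the sets $A=\pst^1_H(J)$ and $B=\pst_H^1(J')$ is finite. Suppose that both are infinite. Lemma \ref{shift} defines a function $\sigma$ on each of them. Two elements with the same value of $\sigma$ agree on $[u,v]$, so the fibers of $\sigma$ have at most $|K|$ elements. In particular, we can fix $b\in B$ with $\sigma(b)\ne0$.

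For $a\in A$ and $z\in[u,v]$ we have
$$abz=z+\sigma(a)+\sigma(b)=baz,$$
because all points involved lie in the $2$-neighborhood of $[u,v]$ in $I$. Thus $a^{-1}ba$ belongs to the finite set $bK$. As $\sigma(A)$ is infinite, there are $a_1,a_2\in A$ with $a_1^{-1}ba_1=a_2^{-1}ba_2$ and $\sigma(a_1)\ne\sigma(a_2)$. The element $c=a_2a_1^{-1}$ commutes with $b$.

Let $J_0$ and $J_0'$ be obtained from $J$ and $J'$ by removing pieces of length $2$ at both ends. Then $cz=z+\sigma(a_2)-\sigma(a_1)$ on $J_0$, and $bz=z+\sigma(b)$ on $J'_0$. If the displacement function of an isometry of an $\R$-tree is a positive constant on a non-degenerate segment, then the isometry is hyperbolic and the segment lies on its axis. So $c$ and $b$ are hyperbolic, with axes containing $J_0$ and $J_0'$ respectively. Commuting hyperbolic isometries have the same axis. This is impossible, since $J_0\cup J_0'$ contains a tripod centered at $w$.
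\end{proof}

\section{Finite extensions}

\subsection{Linked actions}
Consider an action of general type of $H$ on a hyperbolic space $S$. A pair $(W^-,W^+)$ of disjoint essential sets is a \emph{WPD pair} if every hyperbolic $f\in H$ with $f^{\pm\infty}\in W^\pm$ is WPD. Theorems \ref{main} and \ref{ext} will both follow from the next proposition.

\begin{prop}\label{general}
Let $H\lhd G$ have finite index. Suppose that $H$ has an action of general type on a hyperbolic space $S$ which admits a WPD pair and is linked to $S^t$ for all $t\in G$. Then $G$ is acylindrically hyperbolic.
\end{prop}

We will find an element of $H$ such that the projections to its axes in all the twists nearly agree. To do so we nest subsets coming from different spaces inside each other. This is modeled on the way strongly separated hyperplanes are found in irreducible cube complexes by Caprace and Sageev \cite{CS}, whose result also underlies \cite{CM,Gen}.

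\begin{lemma}\label{nest}
If the actions of $H$ on $S_1$ and $S_2$ are linked, then for every essential $U\subseteq\overline S_1$ there is an essential $V\subseteq\overline S_2$ with $\wh V\subseteq\wh U$.
\end{lemma}

\begin{proof}
By definition, there are essential sets $U_i\subseteq\overline S_i$ with $\wh U_1\cap\wh U_2=\emptyset$. By \eqref{prox}, some $h\in H$ maps $\overline S_1\setminus U_1$ into $U$. For $V=hU_2$ we get $\wh V=h\wh U_2\subseteq h(H\setminus\wh U_1)\subseteq\wh U$.
\end{proof}

\begin{lemma}\label{pairs}
If $S$ admits a WPD pair, then for all essential sets $O^-,O^+$ there is a WPD pair $(U^-,U^+)$ with $U^\pm\subseteq O^\pm$.
\end{lemma}

\begin{proof}
Since $\Lambda(S)$ has no isolated points, we may shrink $O^\pm$ so that they are disjoint. Let $(W^-,W^+)$ be a WPD pair, and choose $h\in H$ with $h(\overline S\setminus W^-)\subseteq O^+$. Then $hW^+\subseteq O^+$ and $O^-\subseteq hW^-$. Hence $(O^-,hW^+)$ is a WPD pair.
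\end{proof}

We now adopt the assumptions of Proposition \ref{general}. Write $G=Ht_1\sqcup\dots\sqcup Ht_n$ with $t_1=1$. Let $S_i=S^{t_i}$, with the same base point $s$ for all $i$. Each $S_i$ is of general type and admits a WPD pair.

Define an $H$-equivariant map $\omega\colon G\to S$ by $\omega(ht_i)=hs$. The orbit map of $S_i$ is then $h\mapsto t_iht_i^{-1}s=\omega(t_ih)$. For fixed $a\in G$, the distance $\d(\omega(x),\omega(xa))$ depends only on the coset $Hx$. Therefore
\begin{equation}\label{bdd}
\sup_{x\in G}\d(\omega(x),\omega(xa))<\infty\quad\text{for every } a\in G.
\end{equation}

\begin{lemma}\label{agree}
There is an element $g\in H$ which is hyperbolic and WPD on every $S_i$ and has the following property. For $h\in H$, let $\tau_i(h)$ be the least $m\in\Z$ minimizing $\d(\omega(t_ih),\omega(t_ig^m))$. Then $|\tau_i-\tau_j|$ is bounded on $H$ for all $i,j$.
\end{lemma}

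\begin{proof}
We choose WPD pairs $(U_i^-,U_i^+)$ in $\overline S_i$ and essential sets $V_i^\pm\subseteq U_i^\pm$ by induction. The first pair is arbitrary. Given $U_i^\pm$, let $V_i^\pm$ be provided by (H3), applied to some points of $U_i^\pm\cap\Lambda(S_i)$. For $i<n$, both $S_i$ and $S_{i+1}$ are linked to $S_1$. So two applications of Lemma \ref{nest}, followed by Lemma \ref{pairs}, give a WPD pair $(U^-_{i+1},U^+_{i+1})$ with $\wh U_{i+1}^\pm\subseteq\wh V_i^\pm$. Thus
\begin{equation}\label{chain}
\wh U_1^\pm\supseteq\wh V_1^\pm\supseteq\wh U_2^\pm\supseteq\dots\supseteq\wh U_n^\pm\supseteq\wh V_n^\pm .
\end{equation}
By (H2), some element is hyperbolic on $S_n$ with limit points in $V_n^\pm$. A large power $g$ of it satisfies $g^{\pm1}\in\wh V_n^\pm$. By \eqref{chain} and the choice of $V_i^\pm$, the element $g$ is hyperbolic on each $S_i$, with limit points in $U_i^\pm$. Hence it is WPD on each $S_i$.

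By (H4), there is $M$ such that $\tau_i(h)\ge M$ implies $h\in\wh U_i^+$, and $\tau_i(h)\le-M$ implies $h\in\wh U_i^-$. Note also that $\tau_i(gh)=\tau_i(h)+1$. Suppose that $\tau_i(h)-\tau_j(h)\ge2M$. Multiplying $h$ on the left by a power of $g$, we may assume that $\tau_j(h)=-M$. Then $h\in\wh U_i^+\cap\wh U_j^-\subseteq\wh U_1^+\cap\wh U_1^-=\emptyset$, a contradiction.
\end{proof}

\subsection{An action of the larger group}

\begin{proof}[Proof of Proposition \ref{general}]
Let $g$ be given by Lemma \ref{agree}, and let $E$ be the commensurator of $\langle g\rangle$ in $G$. The subgroup $E\cap H$ preserves $\{g^{\pm\infty}\}\subseteq\partial S$, so it is virtually cyclic by Theorem \ref{axes}. Hence $|E:\langle g\rangle|<\infty$. Fix a finite generating set of $E$, and view each coset in $\mathbb Y=G/E$ as a copy of the corresponding Cayley graph. The group $G$ permutes these graphs by isometries.

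We first define projections that are $H$-equivariant. The elements $g_i=t_igt_i^{-1}$ are hyperbolic and WPD on $S$. By \eqref{bdd}, the set $A_i=\omega(t_iE)$ is a quasi-axis of $g_i$, and $\omega$ maps each coset $ht_iE$ onto $hA_i$ by a quasi-isometry with uniform constants. The limit points of $\omega(xE)$ are those of $xgx^{-1}$. If $\omega(xE)$ and $\omega(yE)$ have the same pair of limit points, then $xgx^{-1}$ and $ygy^{-1}$ lie in a common virtually cyclic group, so $x^{-1}y\in E$.

For $Y\in\mathbb Y$ and $z\in G$, let $p_Y(z)$ be the set of vertices $y\in Y$ minimizing $\d(\omega(y),\omega(z))$. Set $p_Y(Z)=\bigcup_{z\in Z}p_Y(z)$. By the previous paragraph and Theorem \ref{axes}, these sets satisfy the projection axioms.

Next we show that the sets
$$P(z)=\bigcup_{x\in G}x^{-1}p_{xE}(xz)\subseteq E\qquad(z\in G)$$
have uniformly bounded diameters. Write $z=z't_j$ with $z'\in H$. If $x\in Ht_i$, then $x^{-1}p_{xE}(xz)$ consists of the elements $e\in E$ minimizing $\d(\omega(t_ie),\omega(t_iz))$. By \eqref{bdd} and (H4), these elements are uniformly close to $g^{\tau_i(z')}$ in $E$. By Lemma \ref{agree}, they are uniformly close to $g^{\tau_1(z')}$, which does not depend on $x$.

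Now put
$$\pi_Y(Z)=\bigcup_{a\in G}a^{-1}p_{aY}(aZ).$$
These projections are $G$-equivariant. If $Y=yE$, then $\pi_Y(Z)=\bigcup_{z\in Z}yP(y^{-1}z)$, and $yP(y^{-1}z)$ contains $p_Y(z)$. So $\pi_Y(Z)$ contains $p_Y(Z)$ and lies in a uniform neighborhood of it. Hence the projection axioms hold for $\pi$, and Theorem \ref{bbf} gives an action of $G$ on a hyperbolic space $\mathcal C$.

The graph $E$ is isometrically embedded in $\mathcal C$, so $g$ is hyperbolic on $\mathcal C$. Suppose that $a\in G$ moves the vertices $1$ and $g^m$ of $E$ by at most $\e$. Then the nearest point projection of $aE$ to $E$ has diameter at least $\d_{\mathcal C}(1,g^m)-4\e$. For large $m$ this forces $aE=E$, so $a$ lies in the ball of radius $\e$ about $1$ in $E$, which is finite. Thus $g$ is WPD for the action of $G$. Since $H$ has an action of general type, $G$ is not virtually cyclic, and Theorem \ref{osin} applies.
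\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\T$ is a point or a line, then (b) holds, as the kernel of the action lies in $\pst_H\{u,v\}$. Otherwise the action is of general type by Lemma \ref{gentype}, and $\T$ contains a rigid segment $J$ by Proposition \ref{rigid}. Extend $J$ to an axis. The ends of this axis have disjoint open neighborhoods $W^\pm$ such that every line with one end in each of them contains $J$. By Lemma \ref{wpd}, $(W^-,W^+)$ is a WPD pair. So if (c) fails, Proposition \ref{general} yields (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
A non-elementary acylindrical action is of general type \cite[Theorem 1.1]{Osi16}, and all its hyperbolic elements are WPD. Hence Proposition \ref{general} applies.
\end{proof}

\section{Virtual splittings}

In this section $H$ is a finitely generated group with minimal actions of general type on simplicial trees $\T_1$ and $\T_2$. Fix base vertices $s_i\in\T_i$, and let $\Gamma$ be the Cayley graph of $H$ for a finite generating set.

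An oriented edge $e$ of $\T_i$ points into one of the two components of the complement of its midpoint. This half-tree, together with its ends, is an essential set by Lemma \ref{gentype}. Let $\wh e$ be the corresponding subset of $H$. We call $\wh e$ and $H\setminus\wh e$ the \emph{sides} of $e$. Let $\partial e\subseteq H$ be the set of endpoints of the edges of $\Gamma$ which join the two sides.

An edge $(h,hx)$ of $\Gamma$ joins the two sides of $e$ exactly when $h^{-1}e$ lies in $[s_i,xs_i]$. This leaves finitely many possibilities for $h^{-1}e$. Hence $\partial e$ is a finite union of orbits of the stabilizer of $e$.

The following is the usual corner argument for almost invariant sets (see, for example, \cite{Sco}).

\begin{lemma}\label{corner}
Let $e_i$ be an edge of $\T_i$ for $i=1,2$. If $\partial e_1$ lies in one side of $e_2$ and $\partial e_2$ lies in one side of $e_1$, then $\T_1$ and $\T_2$ are linked.
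\end{lemma}

\begin{proof}
Orient the edges so that $\partial e_1\cap\wh e_2=\partial e_2\cap\wh e_1=\emptyset$. An edge of $\Gamma$ leaving $\wh e_1\cap\wh e_2$ would start in one of these two empty sets. Since $\Gamma$ is connected and $\wh e_1\ne H$, it follows that $\wh e_1\cap\wh e_2=\emptyset$.
\end{proof}

From now on we fix edges $e_i$ of $\T_i$ and denote their stabilizers by $C_i$.

\subsection{Finitely generated edge groups}

\begin{prop}\label{fg}
If $C_1$ and $C_2$ are finitely generated and the actions on $\T_1$ and $\T_2$ are not linked, then $C_1\backslash H/C_2$ is finite and $\bt(H)=0$.
\end{prop}

\begin{proof}
Choose a finite connected subgraph of $\Gamma$ containing $1$, a generating set of $C_i$, and a point from each $C_i$-orbit in $\partial e_i$. Let $F_i$ be its vertex set, and let $W_i$ be the union of its $C_i$-translates. Then $W_i$ is a connected subgraph with vertex set $C_iF_i\supseteq\partial e_i$.

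Suppose that $h_1W_1$ and $h_2W_2$ are disjoint. The connected graph $h_1W_1$ then misses $\partial(h_2e_2)$, so its vertices lie in one side of $h_2e_2$. The same holds with the indices exchanged, and Lemma \ref{corner} shows that the actions are linked. Hence
\begin{equation}\label{meet}
h_1W_1\cap h_2W_2\ne\emptyset\quad\text{for all }h_1,h_2\in H.
\end{equation}
Taking $h_1=1$, we obtain $H=C_1F_1F_2^{-1}C_2$. This proves the first claim.

For the second claim, fix $p\in(0,1)$. Select each coset $hC_i$, $i=1,2$, independently with probability $p$, and let $\Omega$ be the union of the corresponding graphs $hW_i$. Both $C_i$ have infinite index, so almost surely cosets of both kinds are selected. By \eqref{meet}, $\Omega$ is then connected. The vertex $1$ lies in $hW_i$ only if $h\in F_i^{-1}C_i$. Therefore $\mathbb E\deg_\Omega(1)\le kp$, where $k=(|F_1|+|F_2|)\deg_\Gamma(1)$.

From each vertex outside $\Omega$, draw an arrow to a neighbor in $\Gamma$ which is closer to $\Omega$, chosen uniformly and independently. Together with $\Omega$, the arrows form a connected graph $\Delta$ with vertex set $H$ and $H$-invariant law. At most one arrow leaves $1$. By invariance, an arrow from $h$ to $1$ has the same probability as an arrow from $1$ to $h^{-1}$. So the expected number of arrows entering $1$ is also at most one. Theorem \ref{gab} gives $\bt(H)\le kp/2$, and $p$ is arbitrary.
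\end{proof}

\subsection{Edge groups that are not acylindrically hyperbolic}
Let $\T$ be one of the two trees. Call a subtree $X\subseteq\T$ \emph{sparse} if there is a segment of $\T$ none of whose $H$-translates lies in $X$. Bounded subtrees are sparse. By Lemma \ref{gentype}, every segment $J$ extends to a segment containing two disjoint translates of $J$, as far from its endpoints as we wish. This has two consequences.
\begin{enumerate}
\item[(S1)] A bounded neighborhood of a sparse subtree is sparse.
\item[(S2)] If $X_0$ is sparse, and every segment of $X$ is a union of two segments lying in translates of $X_0$, then $X$ is sparse.
\end{enumerate}

\begin{lemma}\label{sparse}
Suppose that $K=\pst_H\{u,v\}$ is finite for some $u,v\in\T$. If $D\leqslant H$ is not acylindrically hyperbolic and $B\subseteq\T$ is bounded, then the convex hull of $DB$ is sparse.
\end{lemma}

\begin{proof}
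Enlarging $I=[u,v]$, we may assume that $u$ and $v$ are distinct vertices.

We first show that the axis of any hyperbolic element $f\in H$ is sparse. Its oriented edge paths of length $m$ fall into at most $2\|f\|$ orbits, where $\|f\|$ is the translation length. On the other hand, infinitely many ends of $\T$ lie beyond $v$. So the number of geodesic edge paths of length $m$ beginning with $I$ is infinite or tends to infinity with $m$. Each $H$-orbit contains at most $|K|$ of these paths. For large $m$, one of them therefore has no translate in the axis.

The hull of $DB$ lies in a bounded neighborhood of any $D$-invariant subtree. By (S1), it suffices to find one such subtree which is sparse. This is clear if $D$ has bounded orbits or preserves an axis. If the action of $D$ is of general type, then its minimal subtree contains no translate of $I$, as otherwise $D$ would be acylindrically hyperbolic by \cite[Theorem 2.1]{MO}.

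In the remaining case $D$ is infinite and fixes an end $\xi$. We claim that some ray $R$ ending at $\xi$ is sparse. If $D$ contains a hyperbolic element, take a ray in its axis. Otherwise let $R$ be any ray ending at $\xi$. Every finite subset of $D$ fixes a subray of $R$ pointwise. A subray fixed by more than $|K|$ elements contains no translate of $I$, which proves the claim.

The union $DR$ is a $D$-invariant subtree. Any segment $[x,y]$ in it is covered by the rays $[x,\xi)$ and $[y,\xi)$, which lie in translates of $R$. So $DR$ is sparse by (S2).
\end{proof}

\begin{prop}\label{small}
Suppose that each of $\T_1,\T_2$ contains a segment with finite pointwise stabilizer. If neither $C_1$ nor $C_2$ is acylindrically hyperbolic, then the two actions are linked.
\end{prop}

\begin{proof}
Let $X_2$ be the convex hull of $(\partial e_1)s_2$ in $\T_2$, and let $X_1$ be the convex hull of $(\partial e_2)s_1$ in $\T_1$. By Lemma \ref{sparse}, there are segments $J_i\subseteq\T_i$ with no translate in $X_i$. Every half-tree of $\T_i$ contains a translate of $e_i$, by \eqref{prox}. So after extending and translating $J_i$, we may assume that it contains $e_i$. Choose $f_i\in H$ which is hyperbolic on $\T_i$, with axis $L_i\supseteq J_i$.

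Consider the edges $a_k=f_1^ke_1$ and $b_l=f_2^le_2$ for $1\le k,l\le N$. If $\partial a_k$ meets both sides of $b_l$, then $b_l$ lies in $f_1^kX_2\cap L_2$. This intersection is an interval containing no translate of $J_2$, so its length is at most the length of $J_2$ plus $\|f_2\|$. Hence for each $k$ there are at most $r$ such values of $l$, where $r$ is independent of $k$ and $N$. By symmetry, after increasing $r$, for each $l$ there are at most $r$ values of $k$ such that $\partial b_l$ meets both sides of $a_k$.

At most $2rN$ of the $N^2$ pairs $(k,l)$ are excluded in this way. For $N>2r$, some pair of edges $a_k,b_l$ satisfies the assumptions of Lemma \ref{corner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Suppose that $G$ is neither virtually cyclic nor acylindrically hyperbolic. By Theorem \ref{main}, the action is of general type, and $\T_1=\T$ is not linked to $\T_2=\T^t$ for some $t\in G\setminus H$. The group $H$ is finitely generated. The given edge has stabilizer $C_1=C$ in $\T_1$ and $C_2=t^{-1}Ct\cong C$ in $\T_2$. Now Proposition \ref{small} contradicts (a). Since $\bt(H)=|G:H|\,\bt(G)$, Proposition \ref{fg} contradicts (b) and (c).
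\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor:real}]
We may assume that the group is non-trivial. In both parts it then contains a hyperbolic element, so we may pass to the minimal subtree, which is the union of all axes. Suppose that the group is not acylindrically hyperbolic. By Theorem \ref{main} with $H=G$, it fixes an end or preserves a line.

In (a), no element acts on a line as a reflection, so an end is fixed in either case. Every commutator then fixes a ray, and hence is trivial.

In (b), the action on the line, or the Busemann homomorphism of the fixed end, maps $G$ onto an infinite finitely generated subgroup of ${\rm Isom}(\R)$. Such a group maps onto $\Z$ or onto the infinite dihedral group, contrary to property (FA).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:amalg}]
The action of $G_0$ on the Bass--Serre tree $\T$ is minimal, fixes no end, and has a segment with finite pointwise stabilizer \cite[Section 4.2]{MO}. If $\T$ is a line, then $G$ is virtually cyclic. Otherwise let $H$ be the normal core of $G_0$ in $G$. Every axis of an element of $G_0$ is the axis of an element of $H$. So by Lemma \ref{gentype}, the action of $H$ is minimal and of general type. The edge stabilizer $C\cap H$ has finite index in $C$, and Theorem \ref{split}(a) applies.
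\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
The reduction to Theorem \ref{split} follows Osin's argument in \cite{Osi15}. Passing to the normal core, we obtain a finite index subgroup $H\lhd G$ which acts on a simplicial tree without a fixed point. It is finitely presented and $\bt(H)>0$. By Dunwoody's theorem \cite[Theorem VI.4.4]{DD}, a finitely presented group with such an action also has one with finitely generated edge stabilizers. Let $\T$ be the minimal subtree of the latter action.

Suppose that a subgroup $H_0$ of index at most $2$ in $H$ fixes an end $\xi$ of $\T$. Let $\chi\colon H_0\to\Z$ be the Busemann homomorphism. Choose a hyperbolic element $f\in H_0$ with $f^{+\infty}=\xi$, and let $C_0$ be the stabilizer in $H_0$ of an edge on its axis. Then $\ker\chi=\bigcup_{k\ge0}f^kC_0f^{-k}$ is an increasing union. Hence $\langle C_0,f^m\rangle=\chi^{-1}(m\chi(f)\Z)$ has finite index, which is at least $m$, for every $m\geq 1$. These subgroups have boundedly many generators, which contradicts $\bt(H)>0$.

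Thus $\T$ is not a line and $H$ fixes no end. An edge stabilizer $C$ is finitely generated and has infinite index. By Theorem \ref{pt}, $C\cap hCh^{-1}$ is finite for some $h\in H$. So the segment spanned by the corresponding two edges has finite pointwise stabilizer. Since $G$ is not virtually cyclic, it is acylindrically hyperbolic by Theorem \ref{split}(c).

Finally, a group mapping onto $\Z$ does not have property (FA). If $G$ is residually finite, L\"uck's approximation theorem \cite[Chapter 13]{Luc} gives $\bt(G)=\lim b_1(G_i)/|G:G_i|$ for any descending chain of finite index normal subgroups $G_i$ with trivial intersection. So some $G_i$ maps onto $\Z$.
\end{proof}

\section{Open problems}

Our method gives no information about actions that are not linked, and \cite[Question 2]{Err} remains open in that case. By Theorem \ref{ext}, in a counterexample $H\lhd G$ every non-elementary acylindrical action of $H$ would fail to be linked to one of its twists. The first case to consider is that of trees.

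\begin{prob}
Can case (c) be omitted from Theorem \ref{main}?
\end{prob}

For splittings of finitely generated groups over finitely generated subgroups, Proposition \ref{fg} shows that a negative answer to the next question would suffice.

\begin{prob}
Is there a finitely generated group $H$ with two minimal actions of general type on simplicial trees, each having a segment with finite stabilizer, and with finitely generated edge stabilizers $C_1$ and $C_2$ such that $C_1\backslash H/C_2$ is finite?
\end{prob}

\end{document}
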